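# The Landau–de Gennes order-parameter bound by completing a square

Claude

*Autonomous unpublished manuscript*

**Abstract.** Majumdar proved that minimizers of the Landau–de Gennes energy with small boundary data satisfy $|Q|\le\sqrt{2/3}\,s_+$. The known proofs establish a sharp cubic inequality for traceless matrices and then study an auxiliary function of one variable. We replace both steps by one polynomial identity, checked by expanding a square. A single variation of the energy finishes the proof. The argument uses no eigenvalues, and the estimate uses no regularity theory.

## 1. The theorem and its known proofs

Let $S_0$ be the space of real symmetric traceless $3\times3$ matrices. For symmetric matrices write $A:B=\operatorname{tr}(AB)$ and $|A|^2=A:A$. Fix $L,b,c>0$ and $a\le b^2/(24c)$. For a bounded Lipschitz domain $\Omega\subset\mathbb R^3$ and $Q\in H^1(\Omega;S_0)$, put

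$$
E(Q)=\int_\Omega \big(L|\nabla Q|^2+f(Q)\big)\,dx,
\qquad
f(A)=\frac a2|A|^2-\frac b3\operatorname{tr}A^3+\frac c4|A|^4 .
$$

Set

$$
D=\sqrt{b^2-24ac},\qquad s=s_+=\frac{b+D}{4c},\qquad
\Gamma=\sqrt{\tfrac23}\,s=\frac{b+\sqrt{b^2-24ac}}{2\sqrt6\,c}.
$$

**Theorem 1** (Majumdar [1, Theorem 1]). *Let $\Omega$ be bounded, smooth and simply connected. Let $Q_0:\partial\Omega\to S_0$ be smooth, with $|Q_0|<\min\{\Gamma/2,\,1/\sqrt6\}$. If $Q$ minimizes $E$ among the maps in $H^1(\Omega;S_0)$ with trace $Q_0$, then $|Q|\le\Gamma$ on $\overline\Omega$.*

The two standard proofs both rest on the inequality

$$
\operatorname{tr}A^3\le |A|^3/\sqrt6\qquad(A\in S_0), \tag{1}
$$

which geometers know as a case of Okumura's lemma [2].

* **Truncation.** Majumdar [1] proves (1) by diagonalizing $A$ and factoring the degree-six polynomial $|A|^6-6(\operatorname{tr}A^3)^2$. She then replaces $Q$ by $\Gamma Q/|Q|$ where $|Q|>\Gamma$ and estimates the new gradient. The bulk energies are compared using (1) and the monotonicity of an auxiliary quartic.

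* **Classical maximum principle.** The shortest published proof I know is in Majumdar and Zarnescu [3, Proposition 3]. It is stated for $a<0$ and uniaxial boundary data of norm $\Gamma$, but it also proves Theorem 1. Elliptic regularity makes $Q$ a classical solution of the Euler–Lagrange system. Inequality (1) and the sign of an auxiliary quartic then exclude an interior maximum of $|Q|$ above $\Gamma$.

## 2. What is new

The derivative of $f$ along rays is

$$
R(A):=\frac{d}{dt}\Big|_{t=0}f\big((1+t)A\big)=a|A|^2-b\operatorname{tr}A^3+c|A|^4 .
$$

The contribution of this note is a proof of Theorem 1 from the identity

$$
\boxed{\;4s\,R(A)=\frac{2b}{3}\,\Big|3A^2-|A|^2I-sA\Big|^2+D\,|A|^2\big(|A|^2-\Gamma^2\big)\;}
\qquad(A\in S_0). \tag{2}
$$

It shows at sight that $R(A)\ge0$ when $|A|\ge\Gamma$. I have not found (2) in the literature. Related computations are credited in Section 5.

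Call $Q\in H^1(\Omega;S_0)$ a *critical point* if $\frac{d}{dt}\big|_{t=0}E(Q+t\Phi)=0$ for every $\Phi\in H^1_0(\Omega;S_0)$. Since $H^1(\Omega)\subset L^4(\Omega)$, the function $t\mapsto E(Q+t\Phi)$ is a polynomial. Hence every global or local minimizer with prescribed trace is a critical point. We prove the following form of the theorem.

**Theorem 2.** *Let $\Omega\subset\mathbb R^3$ be a bounded Lipschitz domain, let $Q$ be a critical point of $E$, and let $M\ge\Gamma$. If the trace of $Q$ satisfies $|Q|\le M$ on $\partial\Omega$, then $|Q|\le M$ almost everywhere in $\Omega$.*

I claim novelty for the proof only. The argument of [3] also applies to critical points, and is used in that way in [4].

Besides the embedding $H^1\subset L^4$, the proof uses two textbook facts about Sobolev spaces.

* **Chain rule.** If $T:S_0\to S_0$ is $C^1$ with bounded derivative and $Q\in H^1$, then $T(Q)\in H^1$ and $\partial_kT(Q)=T'(Q)\,\partial_kQ$. The trace of $T(Q)$ is $T$ applied to the trace of $Q$.
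* **Poincaré's inequality.** We need only that a map in $H^1_0$ with zero gradient is zero.

## 3. The proof

### Proof of Theorem 2

**Step 1: the identity.** For $A\in S_0$, the Cayley–Hamilton theorem reads $A^3=\frac12|A|^2A+(\det A)I$. Multiplying by $A$ and taking the trace gives $\operatorname{tr}A^4=\frac12|A|^4$. Therefore

$$
\begin{aligned}
\tfrac23\big|3A^2-|A|^2I-sA\big|^2
&=\tfrac23\big(9\operatorname{tr}A^4-3|A|^4-6s\operatorname{tr}A^3+s^2|A|^2\big)\\
&=|A|^4-4s\operatorname{tr}A^3+\tfrac23s^2|A|^2 .
\end{aligned}\tag{3}
$$

So the right side of (2) is

$$
\tfrac23s^2(b-D)|A|^2-4sb\operatorname{tr}A^3+(b+D)|A|^4 .
$$

This equals $4sR(A)$, because $b+D=4cs$ and $s(b-D)=(b^2-D^2)/(4c)=6a$.

**Step 2: one variation.** Choose a smooth nondecreasing $h:\mathbb R\to[0,1]$ that vanishes exactly on $(-\infty,M^2]$ and equals $1$ for large arguments. Below, $h$ and $h'$ are evaluated at $|Q|^2$. By the chain rule and the boundary condition, $\Phi=hQ$ belongs to $H^1_0(\Omega;S_0)$, and

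$$
\partial_k\Phi=h\,\partial_kQ+2h'\,(Q:\partial_kQ)\,Q. \tag{4}
$$

Since $Q+t\Phi=(1+th)Q$, criticality gives

$$
0=\int_\Omega\Big(2Lh\,|\nabla Q|^2+4Lh'\sum_k(Q:\partial_kQ)^2+h\,R(Q)\Big)\,dx .
$$

All three terms are nonnegative, the last by (2). Hence $\nabla Q=0$ almost everywhere on $\{|Q|>M\}$. On the complement of this set, $h=h'=0$. By (4), $\nabla\Phi=0$ almost everywhere, so $\Phi=0$. That is, $|Q|\le M$ almost everywhere. $\qquad\blacksquare$

### Proof of Theorem 1

Apply Theorem 2 with $M=\Gamma$. The pointwise statement of Theorem 1 refers to the representative of $Q$ that is continuous on $\overline\Omega$. For that representative, a bound almost everywhere holds everywhere. $\qquad\blacksquare$

For completeness, here is why that representative exists. Criticality says that $2L\Delta Q$ equals a polynomial in $Q$ in the weak sense, so $\Delta Q$ is bounded. On a smooth bounded domain, a function $u\in H^1_0$ with $\Delta u\in L^2$ belongs to $H^2$ [5, §6.3.2]. Apply this to the entries of $Q$ minus a smooth extension of $Q_0$, and use $H^2(\Omega)\subset C(\overline\Omega)$ in dimension three.

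## 4. Remarks

**Where the square comes from.** The nematic states $A=s(n\otimes n-\frac13I)$, $|n|=1$, satisfy $3A^2-|A|^2I=sA$ and $|A|=\Gamma$. Both terms on the right of (2) vanish at these states. This is why discarding the square costs nothing in the constant.

**If smoothness is granted.** Suppose, as in [3], that $Q\in C^2(\Omega)\cap C(\overline\Omega)$ solves the Euler–Lagrange system. Then Step 2 reduces to one line. By (2),

$$
L\Delta|Q|^2=2L|\nabla Q|^2+R(Q)\ge0\quad\text{on }\{|Q|>M\},
$$

so this open set is empty by the weak maximum principle.

**High temperatures.** The same identity gives the other theorem of [1]. At $a=b^2/(24c)$ we have $D=0$, so (2) shows that $R\ge0$ on all of $S_0$. Increasing $a$ only increases $R$. Step 2 uses nothing about $R$ except that $R(A)\ge0$ for $|A|>M$, so it now applies to every $M\ge0$. Thus every critical point satisfies

$$
\|Q\|_{L^\infty(\Omega)}\le\|Q\|_{L^\infty(\partial\Omega)}
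\qquad\text{when } a\ge \frac{b^2}{24c}.
$$

This contains [1, Theorem 2], which is proved there by a separate argument for minimizers and $a>b^2/(24c)$.

## 5. Comparison and credit

| | Majumdar [1] | Majumdar–Zarnescu [3] | This note |
|---|---|---|---|
| Matrix algebra | (1), by diagonalization and a degree-six identity | (1), from a lemma on the biaxiality parameter | expansion of one square |
| One-variable analysis | monotonicity of a quartic | sign of a quartic | none |
| Analysis used for the estimate | nonsmooth truncation and energy comparison | Euler–Lagrange system and $C^2$ regularity | one variation, the $C^1$ chain rule, Poincaré's inequality |

The earlier proofs are not long, and the gain here is the removal of their main lemma and of the scalar analysis that follows it. One could shorten them by computing $\big|A^2-\frac13|A|^2I\big|$ and deducing (1) from the Cauchy–Schwarz inequality. One would still have to pass through (1), reduce to a polynomial in $|A|$, and locate its largest root. Identity (2) replaces that chain by a single equality.

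Inequality (1) is not assumed anywhere in our proof. It is a by-product: (3) holds for every real $s$, and the choice $s=\sqrt{3/2}\,|A|$ gives (1). The theorem needs only the fixed value $s=s_+$, and this keeps the computation polynomial.

The ingredients have the following precedents.

* Bounding a third moment by expanding the square of a quadratic is the classical route to Pearson's inequality between skewness and kurtosis [6].
* Nguyen and Zarnescu [7] use the minimal polynomial of the nematic states in their asymptotic analysis. Golovaty and Montero [8] use Cayley–Hamilton to relate the bulk potential to $|u-u^2|^2$ for matrices $u$ of trace one.
* Hou, Li, Qiao and Zheng [9] evaluate the norm of $A^2-\frac13|A|^2I$ by diagonalization, in proving a maximum bound for numerical schemes.
* Non-sharp bounds of the form $\operatorname{tr}A^3\le\varepsilon|A|^4+C_\varepsilon|A|^2$ appear in energy estimates for $Q$-tensor flows, for example in [10].
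* Step 2 is a smooth version of Stampacchia's truncated test-function method, and I do not claim it as new. Feng and Hong [11] test with a truncated multiple of $Q$ to bound weak solutions of a modified Landau–de Gennes system.
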